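\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{cite,hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def \1{\mathbf 1}
\def \E{\mathbb E}
\def \B{\mathbb B}
\def \x{\mathbf x}
\def \z{\mathbf z}
\def \y{\mathbf y}
\def \b{\mathbf b}
\def \u{\mathbf u}
\def \N{\mathcal N}
\def \H{\mathcal H}


\begin{document}

\title{Detecting Hierarchically-Structured Patterns with a Single Haar Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An activation that is too faint to be seen at any one node of a network may still be detectable if it is spread over groups of nodes. For patterns drawn from a multi-scale Ising model on a tree, Singh, Nowak and Calderbank showed that the largest unbalanced Haar coefficient detects signals whose strength decays polynomially in the network size. Their proof estimates the sparsity of the pattern in two bases, using Chernoff bounds and an induction over the levels of the tree. We give a short proof that needs neither estimate. First, we observe that a smallest cluster on which a binary pattern is not constant splits into an active half and an inactive half. Second, we apply this at the coarsest level where the latent variables disagree, and obtain one large coefficient from Markov's inequality. Third, we deduce the detection theorem for the same statistic, with the exponent $(\beta-\alpha)/2$ improved to $(\beta-\alpha)/(2\beta)$.
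\end{abstract}

\section{Introduction}
Suppose that each of the $p$ nodes of a network reports one measurement,
$$
y_i = \mu x_i + \epsilon_i, \qquad i = 1,\dots,p.
$$
The pattern $\x\in\{0,1\}^p$ and the strength $\mu\geq 0$ are unknown, and the $\epsilon_i$ are independent $\N(0,\sigma^2)$ variables, independent of $\x$. The task is to decide between $H_0:\mu=0$ and $H_1:\mu>0$. If about $p^{1-\alpha}$ nodes are active, with $\alpha>1/2$, and their positions are unstructured, then $\mu$ must be at least of order $\sigma\sqrt{\log p}$ \cite{Ingster,DJ}. Much weaker signals can be found when the active nodes form clusters \cite{ACD,ABDL}.

Singh, Nowak and Calderbank \cite{SNC} studied patterns generated by an Ising model on a tree, with parameters $0<\alpha<\beta\leq 1$. Their main result \cite[Theorem 3]{SNC} states that, with probability greater than $1-2\delta$ over the pattern, the largest absolute coefficient of $\y$ in an unbalanced Haar basis $\B$ gives a test with vanishing error probabilities whenever
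\begin{equation}
\label{eq:snc}
\mu > c\,p^{-\kappa}\sqrt{2\sigma^2\log p},\qquad \kappa=(\beta-\alpha)/2,
\end{equation}
where $c$ is a constant. The substance of the theorem is a lower bound on $\max_{\b}|\b^T\x|$, the maximum being over the columns of $\B$. They obtain one from the inequality
\begin{equation}
\label{eq:energy}
\max_{\b}|\b^T\x|^2\geq \|\x\|_0/\|\B^T\x\|_0 .
\end{equation}
The denominator is bounded above by counting the edges of the tree whose endpoints disagree. The numerator is bounded below by following the number of active vertices down the tree, with a Chernoff bound at every level. The resulting estimates, of order $p^{1-\beta}\log^2 p$ and $p^{1-\alpha}$, give \eqref{eq:snc} only up to a factor $\log p$ when substituted in \eqref{eq:energy}. The closest later work we know, by Sharpnack, Krishnamurthy and Singh \cite{SKS}, extends the method to general graphs. It also rests on \eqref{eq:energy}, and also incurs logarithmic factors.

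In this paper we exhibit a large coefficient directly. Descend the tree to the first level at which the latent variables are not all equal. Somewhere the clustering must merge a group that is entirely active at this level with a group that is entirely inactive. The deeper levels alter only a small fraction of either group, so the coefficient of this merge is large.

This approach has three advantages. First, it is short: the only probabilistic tools needed for the pattern are the union bound and one application of Markov's inequality. Second, it loses no logarithm, and it proves \eqref{eq:snc} with $\kappa/\beta\geq\kappa$ in place of $\kappa$. Third, one argument covers both values of the root and the whole range of $\beta$. This includes $\beta=1$, where the binomial means used in \cite{SNC} do not diverge.

Several ingredients come from earlier work. The model, the test and the passage from a large coefficient to small error probabilities are those of \cite{SNC}. It is also noted in \cite[Section 2.3]{SNC}, as motivation, that a fully active cluster of $k$ nodes should produce a coefficient of order $\sqrt k$, and our proof makes this work for the random model. Choosing a smallest mixed cluster resembles the choice of a narrowest interval in change-point detection \cite{BCF}, and the use of pure and impure blocks of a dendrogram in \cite{KSS}. No result from these papers is assumed below.

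Section~\ref{sec:haar} describes the basis and its one property that we need. Section~\ref{sec:detect} defines the model and states the detection theorem. Section~\ref{sec:scope} checks that our hypotheses cover the setting of \cite{SNC}. Complete proofs are in the Appendix.

\section{Hierarchies and Their Haar Bases}
\label{sec:haar}

\subsection{Clusters and Basis Vectors}
Start from the $p$ singletons and repeatedly merge two of the current sets, until one set remains. The sets that occur are the {\em clusters} of a {\em hierarchy} $\H$. Any two clusters are disjoint or nested. If $A$ is formed by merging $A_1$ and $A_2$, then every cluster that strictly contains $A_1$ or $A_2$ contains $A$. This merge contributes the unit vector
\begin{equation}
\label{eq:haar}
\b=\left(\frac1{|A_1|}+\frac1{|A_2|}\right)^{-1/2}\left[\frac{\1_{A_2}}{|A_2|}-\frac{\1_{A_1}}{|A_1|}\right].
\end{equation}
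These $p-1$ vectors and the constant vector $\1/\sqrt p$ are the columns of an orthonormal matrix $\B$, the unbalanced Haar basis of $\H$ \cite{GS,SNC}.

\subsection{Patterns That Are Constant on Large Clusters}
By \eqref{eq:haar}, a coefficient is large when the two merged clusters are large and the averages of the pattern over them are far apart. The following lemma supplies such a merge.

\begin{lemma}
\label{lem:split}
Partition the nodes into clusters of $\H$, each of size at least $m$. Let $\u\in\{0,1\}^p$ be constant on each part, but not constant overall. Then $\H$ merges two clusters $A_1,A_2$, each of size at least $m$, such that $\u$ equals $0$ on one of them and $1$ on the other.
\end{lemma}

The lemma requires no balance condition on $\H$ and no bound on its depth.

\section{Amplifying and Detecting Activations}
\label{sec:detect}

\subsection{The Multi-scale Ising Model}
Fix an integer $d\geq2$ and numbers $0<\alpha<\beta\leq1$. Consider the rooted tree of depth $L$ in which every internal vertex has $d$ children. The root has level $0$, and the $p=d^L$ leaves are the network nodes. The set of leaves descending from a vertex of level $\ell$ is called a {\em level-$\ell$ block}. It has $d^{L-\ell}$ elements.

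Each vertex $v$ carries a variable $z_v\in\{0,1\}$, and $\x$ is the restriction of $\z$ to the leaves. Say that $v$ {\em flips} if its value differs from that of its parent. In the model of \cite{SNC}, the probability of $\z$ is proportional to the product of $e^{-\gamma_\ell}$ over the vertices that flip, where $\ell$ is the level of the vertex and
$$
\ell_0=\frac{\alpha}{\beta}L,\qquad
\gamma_\ell=\infty\ \text{ for }\ell<\ell_0,\qquad
\gamma_\ell=\ell\beta\log d\ \text{ for }\ell\geq\ell_0 .
$$
Configurations correspond bijectively to choices of a root value and a set of flips. Hence, as in the usual broadcast description of the Ising model on a tree \cite{EKPS}, the flips are independent of each other and of the root. At level $\ell$ they have probability
$$
q_\ell=0\ \text{ for }\ell<\ell_0,\qquad q_\ell=\frac1{1+d^{\beta\ell}}\ \text{ for }\ell\geq\ell_0 .
$$
The root may be random or fixed at either value, and $\ell_0$ need not be an integer.

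We call $\H$ {\em compatible} if every block of level $\ell\geq\ell_0$ is a cluster. Every binary refinement of the tree is compatible, and so is the output of the clustering algorithm of \cite{SNC} (Proposition~\ref{prop:cluster}). In this section $\B$ is the basis of any fixed compatible hierarchy.

\subsection{Size of the Largest Coefficient}
A block near level $\ell_0$ contains about $d^{L-\ell_0}=p^{2\kappa/\beta}$ nodes. The next theorem shows that some coefficient is comparable to the square root of this number.

\begin{thm}
\label{thm:coef}
For every integer $r$ with $1\leq r\leq L-\ell_0$, with probability at least $1-(3/4)^r-4Lp^{-\alpha}$,
$$
\max_{\b}|\b^T\x|\ \geq\ \frac{p^{\kappa/\beta}}{\sqrt{8d^{\,r}}}.
$$
\end{thm}

The term $(3/4)^r$ accounts for the chance that the first disagreement comes $r$ or more levels late. The term $4Lp^{-\alpha}$ accounts for the chance that deeper flips spoil the merge given by Lemma~\ref{lem:split}.

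\subsection{Signal Strength Needed for Detection}
We use the statistic of \cite{SNC}, and reject $H_0$ when
$$
\max_{\b}|\b^T\y|>t,\qquad t=2\sigma\sqrt{\log p}.
$$

\begin{thm}
\label{thm:detect}
Let $0<\delta<1$, and put $r=\lceil\log_{4/3}(1/\delta)\rceil$ and $c=8d^{\,r/2}$. For all sufficiently large $p$, the following holds with probability greater than $1-2\delta$ over the draw of $\x$. Conditionally on $\x$, the false alarm probability is at most $2/p$, and the miss probability is at most $1/p^2$ whenever
$$
\mu\geq c\,p^{-\kappa/\beta}\sqrt{2\sigma^2\log p}.
$$
In particular, this is so whenever \eqref{eq:snc} holds.
\end{thm}

The last sentence is Theorem 3 of \cite{SNC}. For $\beta<1$ the improvement is polynomial in $p$, so \eqref{eq:snc} suffices for large $p$ with {\em any} constant $c>0$, regardless of $\delta$. For example, when $\alpha=0.6$ and $\beta=0.75$, the exponent rises from $0.075$ to $0.1$.

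\section{Scope of the Hypotheses}
\label{sec:scope}
The proof of Theorem~\ref{thm:detect} does not use this section, whose purpose is to show that no generality has been lost.

In \cite{SNC} the hierarchy is produced by average linkage: each step merges two current clusters for which the average similarity over pairs of nodes, one from each cluster, is greatest. The following is the counterpart of \cite[Proposition 1]{SNC} for the present interaction strengths.

\begin{prop}
\label{prop:cluster}
Average linkage with similarities $\mathrm{Cov}(x_i,x_j)$ produces a compatible hierarchy, however ties are broken.
\end{prop}

The restriction $\beta\leq1$, stated in \cite[Theorem 1]{SNC}, is necessary. If $\beta>1$, the expected number of flips is at most $\sum_{\ell\geq\ell_0}d^{\ell(1-\beta)}\to0$, so an inactive root gives $\x=0$ with probability tending to one.

Finally, the constant in \eqref{eq:snc} depends on $\delta$ in our result only when $\beta=1$. In that case the dependence cannot be removed.

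\begin{prop}
\label{prop:constant}
Let $\beta=1$, fix the root at $0$, and let $\mu=c\,p^{-\kappa}\sqrt{2\sigma^2\log p}$ for any constant $c>0$. There are sets of patterns, with probability bounded away from zero as $p\to\infty$, on which every test of the form $\max_{\b}|\b^T\y|>t_p$ with vanishing false alarm probability has miss probability tending to one.
\end{prop}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:split}}
Let $A$ be a smallest cluster on which $\u$ is not constant. It is not a singleton, so it is formed by merging two clusters $A_1,A_2$. By minimality $\u$ is constant on each of them, and the two values must differ.

Let $S$ be a part of the partition that meets $A_j$, so that $S$ and $A_j$ are nested. If $S$ strictly contained $A_j$, it would contain $A$, which is impossible because $\u$ is constant on $S$. Hence $S\subseteq A_j$ and $|A_j|\geq m$. \qed

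\subsection*{Proof of Theorem~\ref{thm:coef}}
Let $K$ be the first level at which the variables are not all equal, with $K=\infty$ if there is no such level. Then $K\geq\ell_0$.

Let $\ell_0\leq\ell\leq L$ and $n=d^\ell\geq2$. Given $K\geq\ell$, we have $K>\ell$ only if none or all of the $n$ vertices of level $\ell$ flip. Since $\frac1{n+1}\leq q_\ell\leq\frac12$, this has probability
$$
(1-q_\ell)^n+q_\ell^{\,n}\leq\left(1+\frac1n\right)^{-n}+\frac14\leq\frac34 .
$$
The interval $[\ell_0,\ell_0+r)$ contains $r$ levels, so $P(K\geq\ell_0+r)\leq(3/4)^r$.

Now condition on $K=k<\ell_0+r$ and on the variables at levels up to $k$. The flips at deeper levels retain their original distribution. Let $u_i$ be the value of the level-$k$ ancestor of leaf $i$. Lemma~\ref{lem:split}, applied to $\u$ and the level-$k$ blocks, gives a merge of two clusters $A_1,A_2$ on which $\u$ takes opposite constant values, with
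$$
|A_1|,|A_2|\geq d^{L-k}\geq d^{-r}p^{2\kappa/\beta}.
$$
Fix one such merge, depending only on $\u$, and let $f_j$ be the fraction of nodes $i\in A_j$ with $x_i\neq u_i$.

For $x_i\neq u_i$ to occur, some vertex on the path from level $k+1$ to $i$ must flip. Therefore
$$
\E[f_j]\leq\sum_{\ell=k+1}^L q_\ell\leq Ld^{-\beta\ell_0}=Lp^{-\alpha}.
$$
By Markov's inequality, $f_1+f_2\leq1/2$ except with probability at most $4Lp^{-\alpha}$. On this event the averages of $\x$ over $A_1$ and $A_2$ differ by $1-f_1-f_2\geq1/2$. The vector \eqref{eq:haar} of the merge then satisfies
$$
|\b^T\x|\geq\frac12\left(\frac1{|A_1|}+\frac1{|A_2|}\right)^{-1/2}\geq\frac{p^{\kappa/\beta}}{\sqrt{8d^{\,r}}}.
$$
Adding the two exceptional probabilities completes the proof. \qed

\subsection*{Proof of Theorem~\ref{thm:detect}}
Each $\b^T\epsilon$ has distribution $\N(0,\sigma^2)$, so it exceeds $t$ with probability at most $e^{-t^2/2\sigma^2}=p^{-2}$. A union bound over the $p$ columns and the two signs bounds the false alarm probability by $2/p$.

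Take $p$ so large that $r\leq L-\ell_0$ and $4Lp^{-\alpha}<\delta$. By Theorem~\ref{thm:coef}, with probability greater than $1-2\delta$ there is a column $\b$, determined by $\x$, with
$$
\mu|\b^T\x|\geq\frac{8d^{\,r/2}\sqrt{2\sigma^2\log p}}{\sqrt{8d^{\,r}}}=2t .
$$
A miss then requires $\b^T\epsilon$ to have magnitude at least $t$ and sign opposite to that of $\b^T\x$. Given $\x$, this has probability at most $p^{-2}$. The last assertion holds because $\kappa/\beta\geq\kappa$. \qed

\subsection*{Proof of Proposition~\ref{prop:cluster}}
Let $i\neq j$ be leaves whose deepest common ancestor has level $k$. The parity of $x_i+x_j$ is the parity of the number of flips on the two paths below that ancestor. Hence
$$
\E\big[(1-2x_i)(1-2x_j)\big]=\rho_k:=\prod_{\ell=k+1}^L(1-2q_\ell)^2 .
$$
All leaves have the same mean, so $\mathrm{Cov}(x_i,x_j)$ equals $\rho_k/4$ minus a constant, and we may use $\rho_k$ as the similarity. The sequence $\rho_k$ is nondecreasing, and $\rho_{k-1}<\rho_k$ for $k\geq\ell_0$.

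Let $S$ be a block of level $k\geq\ell_0$. Initially it is a union of current clusters. While it is a union of at least two, any two of them have average similarity at least $\rho_k$. A cluster inside $S$ and a cluster outside $S$ have average similarity at most $\rho_{k-1}$. So no merge crosses the boundary of $S$ until $S$ has itself become a cluster. \qed

\subsection*{Proof of Proposition~\ref{prop:constant}}
Take $\sigma=1$, and choose an integer $r\geq1$ with $8c^2d^{-r}\leq1/4$. A given level $\ell\geq\ell_0$ has no flips with probability $(1+d^{-\ell})^{-d^\ell}\geq1/e$. Thus, with probability at least $e^{-r}$, no vertex flips at any level $\ell<\ell_0+r$. Given this event,
$$
\E\|\x\|_0\leq p\sum_{\ell\geq\ell_0+r}d^{-\ell}\leq2d^{-r}p^{1-\alpha}.
$$
By Markov's inequality, $\|\x\|_0\leq4d^{-r}p^{1-\alpha}$ with probability at least $e^{-r}/2$. For such patterns, $\theta=\mu\B^T\x$ satisfies $\|\theta\|_2^2\leq\frac14\log p$, and the coefficients of $\y$ are independent $\N(\theta_i,1)$ variables.

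Write $Q(s)=P(|\N(0,1)|>s)$, and recall that $Q(s)\sim\sqrt{2/\pi}\,e^{-s^2/2}/s$ as $s\to\infty$. A vanishing false alarm probability means that $pQ(t_p)\to0$, so $t_p\geq\sqrt{\log p}$ for large $p$. Replacing $t_p$ by $\min(t_p,2\sqrt{\log p})$ preserves both facts and can only make rejection more likely, so we assume $t_p\leq2\sqrt{\log p}$.

At most $t_p^2\|\theta\|_2^2\leq\log^2p$ indices have $|\theta_i|>1/t_p$, and every index has $|\theta_i|\leq t_p/2$. The probability of rejection is therefore at most
$$
pQ(t_p-1/t_p)+(\log^2p)\,Q(t_p/2)=O\big(pQ(t_p)\big)+O\big(p^{-1/8}\log^2p\big),
$$
which tends to zero. \qed

\small
\begin{thebibliography}{99}

\bibitem{Ingster}
Yu.~I. Ingster, ``Some problems of hypothesis testing leading to infinitely divisible distributions,'' {\em Mathematical Methods of Statistics}, vol.~6, 1997.

\bibitem{DJ}
D.~Donoho and J.~Jin, ``Higher criticism for detecting sparse heterogeneous mixtures,'' {\em Annals of Statistics}, vol.~32, 2004.

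\bibitem{ACD}
E.~Arias-Castro, E.~J. Cand\`es, and A.~Durand, ``Detection of an anomalous cluster in a network,'' {\em Annals of Statistics}, vol.~39, 2011. arXiv:1001.3209.

\bibitem{ABDL}
L.~Addario-Berry, N.~Broutin, L.~Devroye, and G.~Lugosi, ``On combinatorial testing problems,'' {\em Annals of Statistics}, vol.~38, 2010.

\bibitem{SNC}
A.~Singh, R.~D. Nowak, and R.~Calderbank, ``Detecting weak but hierarchically-structured patterns in networks,'' in {\em AISTATS}, PMLR vol.~9, pp.~749--756, 2010. Statements are numbered as in arXiv:1003.0205.

\bibitem{SKS}
J.~Sharpnack, A.~Krishnamurthy, and A.~Singh, ``Detecting activations over graphs using spanning tree wavelet bases,'' in {\em AISTATS}, 2013. arXiv:1206.0937.

\bibitem{BCF}
R.~Baranowski, Y.~Chen, and P.~Fryzlewicz, ``Narrowest-over-threshold detection of multiple change points and change-point-like features,'' {\em Journal of the Royal Statistical Society, Series B}, vol.~81, 2019. arXiv:1609.00293.

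\bibitem{KSS}
A.~Krishnamurthy, J.~Sharpnack, and A.~Singh, ``Recovering graph-structured activations using adaptive compressive measurements,'' 2013. arXiv:1305.0213.

\bibitem{GS}
M.~Girardi and W.~Sweldens, ``A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces,'' {\em Journal of Fourier Analysis and Applications}, vol.~3, 1997.

\bibitem{EKPS}
W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman, ``Broadcasting on trees and the Ising model,'' {\em Annals of Applied Probability}, vol.~10, 2000.

\end{thebibliography}

\end{document}
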